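\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\sX}{\mathcal X}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Capa}{\operatorname{Cap}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Stability of EHI by capacities and hole filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Barlow, Chen and Murugan that, on a complete doubling metric space, the elliptic Harnack inequality passes from a strongly local regular Dirichlet form to any comparable one. The proof needs no auxiliary measure, no change of time or metric, and no cutoff Sobolev inequality.
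\end{abstract}

\section{Introduction}\label{S:1}

Let $(\sX,d)$ be a locally compact separable metric space, $m$ a Radon measure with full support, and $(\sE,\sF)$ a strongly local regular symmetric Dirichlet form on $L^2(\sX;m)$. These data form a \emph{metric measure Dirichlet (MMD) space}. For an open ball $B=B(x,r)$ we write $KB=B(x,Kr)$. The \emph{elliptic Harnack inequality} (EHI) is the statement that, for some $K\ge2$ and $H\ge1$,
\begin{equation}\label{e:ehi}
\esssup_B h\le H\essinf_B h
\end{equation}
for every ball $B$ and every bounded non-negative function $h$ which is harmonic in $KB$. On the spaces considered below, this is \cite[Definition 4.1(i)]{BCM} with $\delta_H=1/K$.

Moser \cite{Mo} proved the EHI for every form on $\mathbb R^n$ given by a uniformly elliptic operator in divergence form. All these forms are comparable to the Dirichlet integral, and one may ask whether the EHI is always inherited by comparable forms. Bass \cite{Ba} obtained such a result for a class of graphs. Barlow and Murugan \cite{BM} answered the question for geodesic spaces with some local regularity, and Barlow, Chen and Murugan \cite{BCM} replaced those hypotheses by completeness and the following condition.

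\begin{definition}
The space $(\sX,d)$ is \emph{doubling}, with constant $N$, if each ball can be covered by $N$ balls of half its radius.
\end{definition}

Our purpose is to give a simpler proof of their main theorem \cite[Theorem 1.3]{BCM}.

\begin{theorem}\label{T:main}
Let $(\sX,d,m,\sE,\sF)$ be an MMD space which satisfies the EHI, and assume that $(\sX,d)$ is complete and doubling. If $(\sE',\sF)$ is a strongly local regular symmetric Dirichlet form on $L^2(\sX;m)$ and, for some $\Lambda\ge1$,
\begin{equation}\label{e:comp}
\Lambda^{-1}\sE(f,f)\le\sE'(f,f)\le\Lambda\,\sE(f,f)\qquad\text{for all }f\in\sF,
\end{equation}
then the EHI holds for $(\sX,d,m,\sE',\sF)$. It holds with $60K^3$ in place of $K$, and with a constant depending only on $N,K,H,\Lambda$ in place of $H$.
\end{theorem}

The proof in \cite{BCM} first constructs Green functions. It then builds a doubling measure adapted to the capacities, by the method of \cite{VK}, and shows that this measure is smooth and has full quasi support. After a time change and a quasisymmetric change of metric, it applies the characterization of the EHI by Poincar\'e and cutoff energy inequalities in \cite{GHL}. Eriksson-Bique \cite{EB} has recently shown that the cutoff inequality follows from volume doubling, the Poincar\'e inequality and a capacity upper bound. This simplifies the characterization, but to apply it here one still needs the doubling measure and the results of \cite{GHL}.

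We avoid all of these steps by measuring sets with capacity alone. There are three ingredients.
\begin{description}
\item[(i)] Under the EHI, the capacity of balls in a fixed domain is doubling.
\item[(ii)] Under the EHI, the deviation of a function from its \emph{capacitary median} in a ball is dominated by a function that vanishes outside a larger ball and has controlled energy. This Poincar\'e inequality takes a few lines to prove.
\item[(iii)] If the medians of a subsolution in balls of radius $s$ are at most $k$, then its energy above the level $k$ decays like $e^{-c\rho/s}$ across an annulus of width $\rho$. The proof is hole filling, with the dominating functions from (ii) used instead of cutoff functions.
\end{description}
By (i), passing from one scale to the next costs only a constant factor, and the decay in (iii) outweighs all such losses. From the literature we use only basic facts about Dirichlet forms, which are listed in Section \ref{S:2}.

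Several ideas are borrowed. Property (i) is contained in the Green function estimates of \cite[Section 3]{BM} and \cite[Section 5]{BCM}. Our proof of it adapts Barlow's symmetry argument \cite[Theorem 2]{B}, and the chain lemma of Grigor'yan and Hu \cite[Proposition 5.6]{GH}, to equilibrium potentials. Poincar\'e inequalities in which a zero set is measured by capacity go back to Maz'ya \cite{Ma}. Elenius and Kinnunen \cite{EK} and Yang \cite{Y} combine harmonic replacement with the EHI, as we do in (ii), to derive Poincar\'e inequalities for a doubling measure. Hole filling is due to Widman \cite{W}, and (iii) is an estimate of Saint-Venant type \cite{T}. The Whitney blending of \cite{EB} also localizes a function by working on a cover by small balls. Finally, we use De Giorgi's device of raising levels \cite{DG}, Moser's estimate for $\log u$ \cite{Mo}, and an absorption argument in the manner of Bombieri and Giusti \cite{BG}.

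Section \ref{S:2} fixes the notation. Properties (i) and (ii) are proved in Section \ref{S:3}. In Section \ref{S:4} we prove (iii) and deduce a local bound for subsolutions. Theorem \ref{T:main} follows in Section \ref{S:5}.

\section{Preliminaries}\label{S:2}

The hypotheses of Theorem \ref{T:main} are in force throughout. Thus closed balls are compact, and an $r$-separated subset of a ball of radius $\lambda r$ has a number of points bounded in terms of $N$ and $\lambda$. We write $C,c$ for positive constants which depend only on $N,K,H,\Lambda$ and may change from line to line, and $a\asymp b$ for $cb\le a\le Cb$. Multiplying $d$ by a constant does not affect $N,K,H,\Lambda$. Suprema and infima of functions are essential ones, and $\sE(f)=\sE(f,f)$.

Let $\sL$ be the space of bounded functions which agree on each ball with an element of $\sF$. We always take quasi-continuous versions. For a bounded open set $U$, let
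\[
\sF(U)=\{f\in\sL: f=0\text{ q.e. outside }U\}.
\]
By \eqref{e:comp}, the two forms have the same quasi notions and the same spaces $\sL$ and $\sF(U)$. We use the following standard facts; see \cite[Sections 1.4, 2.1, 3.2 and 4.4]{FOT}, and \cite[Theorem 4.3.8]{CF} for (F4).

\begin{description}
\item[(F1)] If $F$ is a compact subset of an open set $U$, there is $\chi\in\sF\cap C_c(U)$ with $0\le\chi\le1$ and $\chi=1$ on $F$. The space $\sF(U)$ consists of the bounded functions in the closure of $\sF\cap C_c(U)$ in the Hilbert space $\sF$.
\item[(F2)] The space $\sL$ is an algebra which contains the constants and is stable under composition with Lipschitz functions. An inequality between elements of $\sL$ which holds a.e.\ on an open set holds q.e.\ on that set.
\item[(F3)] For $f,g\in\sL$ there is an energy measure $\Gamma(f,g)$, symmetric and bilinear in $f,g$, with $\Gamma(f):=\Gamma(f,f)\ge0$. It is finite on bounded sets, charges no polar set, and obeys the Cauchy--Schwarz inequality and the product and chain rules. We normalize it so that $\sE(f,g)=\Gamma(f,g)(\sX)$, and use this formula also when $f\in\sL$ and $g\in\sF(U)$.
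\item[(F4)] If $f_1-f_2$ is constant q.e.\ on a Borel set $A$, then $\Gamma(f_1,g)=\Gamma(f_2,g)$ on $A$.
\end{description}
By (F4),
\begin{equation}\label{e:lattice}
\Gamma((f-k)_+)=1_{\{f>k\}}\Gamma(f),\qquad \Gamma(f\vee g)\le\Gamma(f)+\Gamma(g).
\end{equation}
The energy measures $\Gamma'$ of $\sE'$ satisfy \cite[Proposition 1.5.5(b)]{LJ}
\begin{equation}\label{e:LJ}
\Lambda^{-1}\Gamma(f)\le\Gamma'(f)\le\Lambda\,\Gamma(f).
\end{equation}
Indeed, for $\chi\in\sF\cap C_c(\sX)$, (F3) gives
$\sE(\chi\cos nf)+\sE(\chi\sin nf)=\sE(\chi)+n^2\int\chi^2\,d\Gamma(f)$.
The same identity holds for $\sE'$, and one lets $n\to\infty$.

A bounded function $h$ on an open set $U$ is \emph{harmonic} if it agrees with an element of $\sF$ on each relatively compact open subset of $U$, and $\sE(h,\psi)=0$ for all $\psi\in\sF\cap C_c(U)$. For bounded functions this is equivalent to the definition through the associated diffusion \cite[Theorems 2.7 and 2.9]{C}. Harmonicity and capacity refer to $\sE$ unless we mention $\sE'$.

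For a bounded open set $U$ and a measurable set $A\subset U$, put
\[
\Capa_U(A)=\inf\{\sE(w): w\in\sF(U),\ w\ge1\text{ a.e. on }A\}.
\]
This is increasing in $A$ and, by \eqref{e:lattice}, finitely subadditive.

\begin{lemma}\label{L:min}
Let $U$ be a bounded open set.
\begin{enumerate}
\item[\rm(a)] Let $B$ be a ball with closure in $U$. There is $e\in\sF(U)$, an \emph{equilibrium potential} of $B$ in $U$, with $0\le e\le1$, $e=1$ on $B$ and $\sE(e)=\Capa_U(B)$. It is harmonic in every open subset of $U\setminus B$. Moreover $\sE(e,\psi)\ge0$ whenever $\psi\in\sF(U)$ is non-negative a.e.\ on $B\setminus F$ for some compact set $F\subset B$.
\item[\rm(b)] Let $0\le g\in\sL$. There is $\vp\in\sF(U)$ such that $g-\vp$ is non-negative and harmonic in $U$, and $\sE(\vp)\le\Gamma(g)(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By weak compactness, $\sE$ attains its minimum on any non-empty closed convex subset of $\sF$ which is bounded in $L^2$.

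(a) Minimize over the $e\in\sF(U)$ with $0\le e\le1$ and $e=1$ on $B$. Truncation does not increase energy, so the minimum is $\Capa_U(B)$. If $\psi\in\sF(U)$ and $\psi\ge0$ on $B$, then $\sE(e+t\psi)\ge\sE(e)$ for $t>0$, and hence $\sE(e,\psi)\ge0$. Taking $\pm\psi$ with $\psi=0$ on $B$ gives the harmonicity. If $\psi\ge0$ only on $B\setminus F$, take $\chi\in\sF\cap C_c(B)$ from (F1). Then $\psi+\|\psi\|_\infty\chi\ge0$ on $B$, and $\sE(e,\chi)=0$ by (F4). So again $\sE(e,\psi)\ge0$.

(b) After multiplying $g$ by a function from (F1) equal to $1$ on $\overline U$, we may assume $g\in\sF$. Minimize over the $h\in g+\sF(U)$ with $0\le h\le\|g\|_\infty$. By truncation, the minimizer $h$ minimizes $\sE$ on all of $g+\sF(U)$, so $\sE(h,\psi)=0$ for $\psi\in\sF(U)$. For $\vp=g-h$, (F4) gives
\[
\sE(\vp)=\sE(g,\vp)=\Gamma(g,\vp)(U)\le\Gamma(g)(U)^{1/2}\sE(\vp)^{1/2}.\qedhere
\]
\end{proof}

\section{Two implications of EHI}\label{S:3}

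\subsection{Doubling of capacity}

\begin{lemma}\label{L:basic}
\begin{enumerate}
\item[\rm(a)] Let $D$ be a bounded open set with $m(\sX\setminus D)>0$. If $w\in\sF(D)$ and $\sE(w)=0$, then $w=0$. In particular, $\Capa_D(B)>0$ for every ball $B$ with closure in $D$.
\item[\rm(b)] Let $B$ be a ball of radius $r$ and let $\eps>0$. Any $a,b\in B$ are joined by a chain $a=z_0,\dots,z_n=b$ in $KB$ with $d(z_i,z_{i+1})<\eps r$, where $n$ is bounded in terms of $N,K,\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $|w|$ has zero energy, so it is harmonic in $\sX$. Apply \eqref{e:ehi} to it in a ball $B\supset D$ with $m(B\setminus D)>0$.

(b) Let $W$ be the set of points which can be reached from $a$ by chains in $KB$ with steps less than $\eps r$. Both $W$ and $KB\setminus W$ are open, so $1_W$ is harmonic in $KB$ by (F1) and (F4). Since $m(W\cap B)>0$, \eqref{e:ehi} shows that the open set $B\setminus W$ is null, hence empty. In a shortest chain from $a$ to $b$, the points $z_0,z_2,z_4,\dots$ are $\eps r$-separated. This bounds $n$.
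\end{proof}

\begin{proposition}\label{P:doub}
Let $D$ be a bounded open set with $m(\sX\setminus D)>0$. If $B(x,3Kr)\subset D$, then
\[
\Capa_D(B(x,2r))\le C\Capa_D(B(x,r)).
\]
\end{proposition}

\begin{proof}
Rescale so that $r=3$, and put $t=1/(3K)$ and $s=t/(3K)$. For $y\in B(x,6K)$, let $e_y$ be an equilibrium potential of $B(y,s)$ in $D$. In view of Lemma \ref{L:basic}(a) we may define
\[
g_y=e_y/\sE(e_y),\qquad G(y,z)=\sE(g_y,g_z)=G(z,y).
\]
For $\vp\in\sF(D)$ we have
\begin{equation}\label{e:avg}
\inf_{B(z,s)}\vp\le\sE(\vp,g_z)\le\sup_{B(z,s)}\vp.
\end{equation}
The first inequality is Lemma \ref{L:min}(a) with $\psi=\vp-(\inf_{B(z,s)}\vp)e_z$, and the second follows on replacing $\vp$ by $-\vp$. Consequently, for $\rho\in\{s,t\}$ and $y,z,z'\in B(x,6K)$,
\begin{equation}\label{e:move}
G(y,z)\asymp G(y,z')\qquad\text{if }d(z,z')<\rho\text{ and }d(y,z)\ge3K\rho.
\end{equation}
Indeed, $g_y$ is harmonic in $B(z,2K\rho)$, and by \eqref{e:avg} both numbers lie between its infimum and its supremum on $B(z,2\rho)$.

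We claim that if $a_1,a_2,a_3\in B(x,6)$ have mutual distances at least $1$, then
\begin{equation}\label{e:three}
G(a_1,a_2)\asymp G(a_1,a_3)\asymp G(a_2,a_3).
\end{equation}
By Lemma \ref{L:basic}(b), there is a chain from $a_1$ to $a_2$ in $B(x,6K)$ with at most $C$ steps, each less than $s$. Let $z$ be its first point at distance less than $t$ from $\{a_2,a_3\}$. Applying \eqref{e:move} with $\rho=s$ to each step up to $z$, we get $G(a_j,z)\asymp G(a_j,a_1)$ for $j=2,3$. If $d(z,a_2)<t$, then \eqref{e:move} with $\rho=t$ gives
\[
G(a_3,a_2)\asymp G(a_3,z)\asymp G(a_3,a_1).
\]
Otherwise $d(z,a_3)<t$, and in the same way $G(a_2,a_3)\asymp G(a_2,a_1)$. Permuting the points, we see that each of the three numbers in \eqref{e:three} is comparable to at least one of the other two. As there are only three, the claim follows.

Now fix $z\in B(x,6)\setminus B(x,3)$. For $y\in B(x,2)\setminus B(x,1)$, the claim applies to $x,y,z$, and both $g_x$ and $g_z$ are harmonic in $B(y,Ks)$. By \eqref{e:ehi} and \eqref{e:avg},
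\[
\sup_{B(y,s)}g_x\le H\,G(x,y)\le C\,G(z,y)\le C_1\inf_{B(y,s)}g_z.
\]
Hence $C_1g_z-g_x\ge0$ a.e.\ on $B(x,2)\setminus B(x,1)$. Let $e$ be an equilibrium potential of $B(x,2)$ in $D$. It is harmonic in $B(z,Ks)$, so Lemma \ref{L:min}(a), \eqref{e:avg} and \eqref{e:ehi} give
\[
1=\sE(e,g_x)\le C_1\sE(e,g_z)\le C_1H\inf_{B(z,s)}e.
\]
Thus $C_1He\ge1$ a.e.\ on $B(x,6)\setminus B(x,3)$. By subadditivity,
\[
\Capa_D(B(x,6))\le\Capa_D(B(x,3))+(C_1H)^2\Capa_D(B(x,2))\le C\Capa_D(B(x,3)).\qedhere
\]
\end{proof}

\subsection{A Poincar\'e inequality for medians}

\begin{definition}
A measurable subset $A$ of a ball $B$ is \emph{large} if $\Capa_{KB}(A)\ge\frac12\Capa_{KB}(B)$. A number $a$ is a \emph{median} of $f\in\sL$ in $B$ if, for every $\eps>0$, both $B\cap\{f\le a+\eps\}$ and $B\cap\{f\ge a-\eps\}$ are large.
\end{definition}

By subadditivity, if $A$ is not large then $B\setminus A$ is. Hence the infimum of those $k\ge\inf_Bf$ for which $B\cap\{f\le k\}$ is large is a median, and it lies in $[\inf_Bf,\sup_Bf]$. We always choose medians in this interval; they need not be unique. If $a$ is a median of $f$ and $\Phi$ is Lipschitz and monotone, then $\Phi(a)$ is a median of $\Phi\circ f$. In particular, $(a-k)_+$ is a median of $(f-k)_+$.

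\begin{proposition}\label{P:PI}
Let $a$ be a median of $f\in\sL$ in a ball $B$. There is a non-negative $w\in\sF(KB)$ such that
\[
|f-a|\le w\ \text{ on }B,\qquad \sE(w)\le(2+4H^2)\,\Gamma(f)(KB).
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{L:min}(b) to $g=(f-a)_+$ and $U=KB$. Put $h=g-\vp$ and $t=\inf_Bh$. If $0<\eps<t$, then $-\vp=h-g\ge t-\eps$ on the large set $B\cap\{f\le a+\eps\}$. Letting $\eps\to0$, we obtain
\[
t^2\Capa_{KB}(B)\le2\,\sE(\vp).
\]
By \eqref{e:ehi}, $h\le Ht$ on $B$. So if $e$ is an equilibrium potential of $B$ in $KB$, the function $w_1=|\vp|+Ht\,e\in\sF(KB)$ dominates $g$ on $B$, and
\[
\sE(w_1)\le2\,\sE(\vp)+2H^2t^2\Capa_{KB}(B)\le(2+4H^2)\,\Gamma(f)(KB\cap\{f>a\}).
\]
Construct $w_2$ from $(a-f)_+$ in the same way, and take $w=w_1\vee w_2$.
\end{proof}

\begin{corollary}\label{C:med}
Let $B'\subset B$ be balls with $KB'\subset KB\subset D$, where $D$ is bounded and open. If $a$ and $a'$ are medians of $f\in\sL$ in $B$ and $B'$, then
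\[
(a-a')^2\Capa_D(B')\le C\,\Gamma(f)(KB).
\]
\end{corollary}

\begin{proof}
The functions $w,w'$ given by Proposition \ref{P:PI} for the two balls lie in $\sF(D)$, and $|a-a'|\le w+w'$ on $B'$.
\end{proof}

\section{Energy decay for subsolutions}\label{S:4}

We now work in a fixed ball, with the metric scaled conveniently.

\begin{assumption}\label{A:ball}
We fix $x\in\sX$, put $L=30K^2$ and $D=B(x,L)$, and assume that $m(\sX\setminus D)>0$.
\end{assumption}

For $y\in B(x,5)$ and $n\ge0$, write
\[
B_n(y)=B(y,4^{-n}/K),\qquad \kappa=\Capa_D(B(x,6K))>0.
\]
Thus $KB_n(y)=B(y,4^{-n})$. Proposition \ref{P:doub} applies to $B(y,r)$ for all $r\le9K$, and $B(x,6K)\subset B(y,9K)$. Therefore
\begin{equation}\label{e:scales}
\Capa_D(KB_n(y))\le C\Capa_D(B_{n+1}(y)),\qquad \kappa\le C^{n+1}\Capa_D(B_n(y)).
\end{equation}

Call $f\in\sL$ a \emph{subsolution} if $\sE'(f,\psi)\le0$ for all non-negative $\psi\in\sF(D)$. Its energy above the level $k$ is
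\[
I_f(k,\rho)=\Gamma(f)\bigl(B(x,\rho)\cap\{f>k\}\bigr).
\]

\begin{lemma}\label{L:decay}
Let $f$ be a subsolution, $n\ge0$ and $0<\rho\le\rho'\le5$. Suppose that, for every $y\in B(x,\rho')$, $f$ has a median in $B_n(y)$ which is at most $k$. Then
\[
I_f(k,\rho)\le C\exp\bigl(-c\,4^n(\rho'-\rho)\bigr)\,I_f(k,\rho').
\]
\end{lemma}

\begin{proof}
Put $\ell=4^{-n}$ and $v=(f-k)_+$. Let $\sigma>0$ satisfy $\sigma+2\ell\le\rho'$, and set
\[
A=B(x,\sigma+2\ell)\setminus B(x,\sigma),\qquad U=B(x,\sigma+\ell),\qquad S=\{y:d(x,y)=\sigma+\ell\}.
\]
Choose a maximal $(\ell/K)$-separated subset $\{y_i\}$ of $S$; it is finite. The open set $V=\bigcup_iB_n(y_i)$ contains $S$. The balls $KB_n(y_i)$ lie in $A$, and no point belongs to more than $C$ of them.

Since $0$ is a median of $v$ in $B_n(y_i)$, Proposition \ref{P:PI} gives a non-negative $w_i\in\sF(KB_n(y_i))$ which dominates $v$ on $B_n(y_i)$. Let $w=\max_iw_i$, with $w=0$ if $S$ is empty. Then $w\ge v$ on $V$ and $w=0$ on $B(x,\sigma)$. By \eqref{e:lattice},
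\begin{equation}\label{e:w}
\sE(w)\le C\sum_i\Gamma(v)(KB_n(y_i))\le C\,\Gamma(v)(A).
\end{equation}

We test $f$ against $\psi=1_U(v-w)_+$. The set $U\setminus V$ is compact because $S\subset V$, so there is $\chi\in\sF\cap C_c(U)$ equal to $1$ on it. As $(v-w)_+$ vanishes on $V$, we have $\psi=\chi\,(v-w)_+\in\sF(D)$. On $W=U\cap\{v>w\}$ we have $\psi=f-k-w$, and $\psi=0$ elsewhere. By (F4),
\[
0\ge\sE'(f,\psi)=\Gamma'(f)(W)-\Gamma'(f,w)(W).
\]
Hence $\Gamma'(f)(W)\le\sE'(w)$ by Cauchy--Schwarz. Up to a polar set, $W$ contains $B(x,\sigma)\cap\{f>k\}$. Using \eqref{e:LJ}, \eqref{e:w} and \eqref{e:lattice}, we find
\[
I_f(k,\sigma)\le\Lambda^2\sE(w)\le C_2\bigl(I_f(k,\sigma+2\ell)-I_f(k,\sigma)\bigr).
\]
Thus $I_f(k,\sigma)\le\frac{C_2}{C_2+1}I_f(k,\sigma+2\ell)$. Apply this $\lfloor(\rho'-\rho)/(2\ell)\rfloor$ times, starting from $\sigma=\rho$.
\end{proof}

\begin{proposition}\label{P:sup}
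Let $f$ be a subsolution. Suppose that, for every $y\in B(x,3)$, $f$ has a median in $B_0(y)$ which is at most $k_0$. Then, with $E=\Gamma(f)(B(x,3))$,
\[
\sup_{B_0(x)}f\le k_0+C\,(E/\kappa)^{1/2}.
\]
\end{proposition}

\begin{proof}
Put $\rho_n=1+2^{1-n}$, so that $\rho_0=3$. For $n\ge1$, choose a median $a_n(y)$ of $f$ in each $B_n(y)$, and let $k_n=\sup\{a_n(y):y\in B(x,\rho_n)\}$. Since $4^n(\rho_n-\rho_{n+1}-4^{-n})=2^n-1$, Lemma \ref{L:decay} gives
\begin{equation}\label{e:small}
I_f(k_n,\rho_{n+1}+4^{-n})\le Ce^{-c2^n}E\qquad\text{for }n\ge0.
\end{equation}
Let $y\in B(x,\rho_{n+1})$. The function $(f-k_n)_+$ has the median $0$ in $B_n(y)$ and the median $(a_{n+1}(y)-k_n)_+$ in $B_{n+1}(y)$. Also $KB_n(y)\subset B(x,\rho_{n+1}+4^{-n})$. By Corollary \ref{C:med} and \eqref{e:small},
\[
(a_{n+1}(y)-k_n)_+^2\,\Capa_D(B_{n+1}(y))\le Ce^{-c2^n}E.
\]
With \eqref{e:scales} this yields $k_{n+1}\le k_n+C^{n+1}e^{-c2^n}(E/\kappa)^{1/2}$. Summing over $n$,
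\[
k:=\sup_nk_n\le k_0+C\,(E/\kappa)^{1/2}.
\]

We have $I_f(k,1)\le I_f(k_n,1)$ for all $n$, so $I_f(k,1)=0$ by \eqref{e:small}. Thus $(f-k)_+$ has no energy in $KB_0(x)=B(x,1)$, and $0$ is a median of it in $B_0(x)$. By Proposition \ref{P:PI}, it is dominated on $B_0(x)$ by some $w\in\sF(D)$ with $\sE(w)=0$. Lemma \ref{L:basic}(a) shows that $w=0$, so $f\le k$ on $B_0(x)$.
\end{proof}

\section{Stability}\label{S:5}

The last ingredient is Moser's logarithmic estimate.

\begin{lemma}\label{L:log}
Under Assumption \ref{A:ball}, let $u\in\sL$ satisfy $\inf_\sX u>0$ and $\sE'(u,\psi)=0$ for all $\psi\in\sF(D)$. Then $f=-\log u$ is a subsolution, and
\begin{equation}\label{e:log}
\Gamma(f)(B)\le4\Lambda^2\Capa_D(B)\qquad\text{for every ball $B$ with closure in $D$.}
\end{equation}
\end{lemma}

\begin{proof}
For $\psi\in\sF(D)$, the product and chain rules give
\[
0=\sE'(u,\psi/u)=-\sE'(f,\psi)-\int\psi\,d\Gamma'(f).
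\]
So $f$ is a subsolution. Taking $\psi=e^2$, where $e$ is an equilibrium potential of $B$ in $D$, we get
\[
\int e^2\,d\Gamma'(f)=-2\int e\,d\Gamma'(f,e)\le2\Bigl(\int e^2\,d\Gamma'(f)\Bigr)^{1/2}\sE'(e)^{1/2}.
\]
Hence $\Gamma'(f)(B)\le4\,\sE'(e)$, and \eqref{e:log} follows from \eqref{e:LJ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $L=30K^2$. After rescaling the metric, it is enough to show that
\begin{equation}\label{e:goal}
\sup_{B(x,1/K)}h\le C\inf_{B(x,1/K)}h
\end{equation}
whenever $h$ is bounded, non-negative and $\sE'$-harmonic in $B(x,2L)$.

Suppose first that $B(x,2L)=\sX$. Then $\sX$ is compact, $h\in\sF$, and $\sE'(h)=0$ by regularity. So $\sE(h)=0$, $h$ is harmonic for $\sE$, and \eqref{e:goal} follows from \eqref{e:ehi}.

Otherwise the complement of $D=B(x,L)$ contains a ball, and Assumption \ref{A:ball} holds. Choose a bounded non-negative $\tilde h\in\sF$ which equals $h$ on $B(x,3L/2)$. Given $\eps>0$, let $u$ be $\tilde h+\eps$ divided by one of its medians in $B(x,6)$. By (F1), Lemma \ref{L:log} applies to $u$; put $f=-\log u$. We will prove that
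\begin{equation}\label{e:two}
c\le u\le C\quad\text{on }B_0(x)=B(x,1/K).
\end{equation}
This gives \eqref{e:goal} for $h+\eps$, and then for $h$ on letting $\eps\to0$.

\smallskip\noindent
\emph{Step 1: the medians.} For $y\in B(x,5)$, let $a_n(y)$ be a median of $u$ in $B_n(y)$. Then $-\log a_n(y)$ is a median of $f$ in $B_n(y)$, and $0$ is a median of $f$ in $B(x,6)$. Apply Corollary \ref{C:med} to $f$, first with $B_0(y)\subset B(x,6)$ and then with $B_{n+1}(y)\subset B_n(y)$. Using \eqref{e:log} and \eqref{e:scales}, we obtain
\[
|\log a_0(y)|^2\le\frac{C\kappa}{\Capa_D(B_0(y))}\le C,\qquad
\Bigl|\log\frac{a_{n+1}(y)}{a_n(y)}\Bigr|^2\le\frac{C\Capa_D(KB_n(y))}{\Capa_D(B_{n+1}(y))}\le C.
\]
So there is $M\ge1$, depending only on $N,K,H,\Lambda$, such that
\begin{equation}\label{e:growth}
M^{-n-1}\le a_n(y)\le M^{n+1}\qquad\text{for }y\in B(x,5),\ n\ge0.
\end{equation}

\smallskip\noindent
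\emph{Step 2: the lower bound.} By \eqref{e:log}, $\Gamma(f)(B(x,5))\le C\kappa$. Proposition \ref{P:sup}, applied to $f$ with $k_0=\log M$, gives $f\le C$ on $B_0(x)$. This is the lower bound in \eqref{e:two}.

\smallskip\noindent
\emph{Step 3: the upper bound.} Put $\sigma_n=5-2^{1-n}$ and $J_n=\Gamma(u)(B(x,\sigma_n))$. We split this energy at the level $M^{n+1}$. Below that level we use $\Gamma(u)=u^2\,\Gamma(f)$. Above it, \eqref{e:growth} allows us to apply Lemma \ref{L:decay} to $u$ with the radii $\sigma_n$ and $\sigma_{n+1}$. Thus
\[
J_n\le M^{2n+2}\,\Gamma(f)(B(x,5))+I_u(M^{n+1},\sigma_n)\le CM^{2n}\kappa+Ce^{-c2^n}J_{n+1}.
\]
Let $b=2M^2$. Choose $n_0$, depending only on $N,K,H,\Lambda$, so that the coefficient of $J_{n+1}$ is at most $1/b$ for $n\ge n_0$. Then
\[
b^{-n}J_n\le C2^{-n}\kappa+b^{-n-1}J_{n+1}\qquad\text{for }n\ge n_0.
\]
The $J_n$ are bounded by $\Gamma(u)(B(x,5))<\infty$, so summing over $n\ge n_0$ gives $b^{-n_0}J_{n_0}\le C\kappa$. Hence
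\[
\Gamma(u)(B(x,3))=J_0\le J_{n_0}\le C\kappa.
\]
Proposition \ref{P:sup}, applied to $u$ with $k_0=M$, now gives $u\le C$ on $B_0(x)$. This proves \eqref{e:two}, and with it the theorem.
\end{proof}

\end{document}
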